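# An elementary proof of the local limit theorem for directed polymers in the full weak disorder phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junk and Lacoin recently proved that the point-to-point partition function of the directed polymer factorizes in $L^p$, for every $p<p^*(\beta)$ and every $\beta$ in the weak disorder phase, including $\beta_c$. We give a short, self-contained proof. We cut the polymer in half and apply one general inequality to each half. The proof uses no replicas, no coarse graining and no limit theorem for the polymer measure.

## 1. Introduction

### The theorem

Let $X$ be the simple random walk on $\mathbb Z^d$ started at $0$, with law $P$ and expectation $E$, and let $q_n(x)=P(X_n=x)$. Let $(\omega_{k,x})_{k\in\mathbb Z,\,x\in\mathbb Z^d}$ be i.i.d., with $\lambda(\beta)=\log\mathbb E e^{\beta\omega_{1,0}}$ finite for all $\beta$. Fix $\beta\ge0$. The *weights* $\xi_{k,x}=e^{\beta\omega_{k,x}-\lambda(\beta)}$ have mean one. The forward, point-to-point and backward partition functions are
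$$
W_n=E\Big[\prod_{k=1}^n\xi_{k,X_k}\Big],\qquad
\widehat W_n(x)=E\Big[\prod_{k=1}^n\xi_{k,X_k};\,X_n=x\Big],\qquad
\overleftarrow W_m(n,x)=E\Big[\prod_{k=0}^m\xi_{n-k,\,x-X_k}\Big].
$$
The sequence $(W_n)$ is a nonnegative martingale, with limit $W_\infty$. Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$ and
$$
p^*(\beta)=\sup\{r\ge1:\ \sup\nolimits_n\|W_n\|_r<\infty\}.
$$

**Theorem 1.** *Let $\beta\ge0$ and $1\le p<p^*(\beta)$. If $\ell_n+m_n+1\le n$ and $\min(\ell_n,m_n)\to\infty$, then*
$$
\lim_{n\to\infty}n^{pd/2}\sup_{x\in\mathbb Z^d}\mathbb E\Big[\big|\widehat W_n(x)-W_{\ell_n}\overleftarrow W_{m_n}(n,x)\,q_n(x)\big|^p\Big]=0. \tag{1}
$$
*More precisely, there are $C,\kappa>0$ such that, for all $x$ and all integers with $a+b+1\le n$ and $1\le\ell\le\min(a,b,n/4)$,*
$$
n^{d/2}\big\|\widehat W_n(x)-W_a\overleftarrow W_b(n,x)\,q_n(x)\big\|_p\le C\Big(\|W_\infty-W_\ell\|_1^{\kappa}+\frac{\ell}{\sqrt n}\Big). \tag{2}
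$$

For $d\ge3$, weak disorder ($W_\infty>0$ a.s.) holds exactly for $\beta\le\beta_c$ [CY, JL3], and then $p^*(\beta)\ge1+2/d$ [JL2]. So the theorem covers the whole weak disorder phase. These facts are not used in the proof.

### Earlier work

Sinai [S] and Vargas [V] proved the factorization for $p=2$ in the regime where $(W_n)$ is bounded in $L^2$. Hurth, Khanin, Navarro Lameda and Nazarov [HKNN] treated superdiffusive endpoints at high temperature. Junk [J] went beyond the $L^2$ regime, assuming $p^*(\beta)>1+2/d$ and $p<\min(2,p^*(\beta))$.

Statement (1) is the main theorem of Junk and Lacoin [JL1]. Their proof is simpler than that of [J], and it is the only one I know that reaches $\beta_c$ or the full range of $p$. It has three parts.

1. They average out a macroscopic slice of the environment, and factorize the result using the polymer central limit theorem of [CY].
2. They prove a recursion for $p$-th moments. This uses a collision decomposition for $\lceil p\rceil$ replicas, a covering of space by boxes, and the polymer invariance principle.
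3. They pass from closeness of moments to closeness in $L^p$. For $p<2$ this uses a lemma from [L2].

### What is new

The new contribution is the proof, together with the bound (2) that it yields. All three parts above are replaced by Proposition 2, an inequality for increasing functions of independent variables. It gives a single estimate, (8), from which both the moment bound and the factorization follow.

Beyond basic martingale and Fourier theory, we use two classical facts.

- **Harris's inequality** [H, EPW]. If $f,g$ are coordinatewise nondecreasing functions of finitely many independent real random variables, with $f$ bounded and $g$ integrable, then $\mathbb E[fg]\ge\mathbb E f\,\mathbb E g$.
- **Stable laws** [F]. For $1<p\le2$ there is a random variable $\gamma$ with $\mathbf E e^{is\gamma}=e^{-|s|^p}$. It satisfies $\mathbf P(|\gamma|>K)\le C_pK^{-p}$ for all $K>0$. Hence $0<\mathbf E|\gamma|<\infty$ and $\mathbf E[|\gamma|;|\gamma|>K]\le C_p'K^{1-p}$.

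Several ideas are borrowed. Averaging out the middle of the environment is common to the earlier proofs, and induction by halving the length comes from [JL1]. Step 1 in the proof of Proposition 2 is Lacoin's argument [L1, Lemma 2.1], given here in full. Lemma 3 is a weak variant of Grothendieck's inequality, and I claim no novelty for it. Its proof is the classical truncation argument (see [R]), with stable variables in place of Gaussians, as in the embeddings of [BDK].

## 2. A contraction inequality

**Proposition 2.** *Let $1<p<r<\infty$. Let $(A_y)$ be a finite family of nonnegative, coordinatewise nondecreasing functions of finitely many independent nonnegative random variables, with $S=\sum_yA_y\in L^r$. Let a bar denote conditional expectation given a fixed subset of these variables. If the random vector $(F_y)$ is independent of all these variables and has entries in $L^p$, then*
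$$
\Big\|\sum_y(A_y-\bar A_y)F_y\Big\|_p\le C_{p,r}\,\|S-\bar S\|_1^{\kappa}\,\|S\|_r^{1-\kappa}\,\max_y\|F_y\|_p, \tag{3}
$$
*where $C_{p,r}$ and $\kappa\in(0,1)$ depend only on $p$ and $r$.*

The $F_y$ may depend on one another arbitrarily. They are measured in the same norm as the left side, which is what allows (3) to be iterated.

We first prove a lemma on matrices. Write $|v|_p$ for the $\ell^p$ norm of a vector. For a finite real matrix $a=(a_{ij})$, put
$$
|a|_1=\sum_{i,j}|a_{ij}|,\qquad
|a|_\square=\max_{|s_i|,|t_j|\le1}\sum_{i,j}a_{ij}s_it_j=\max_{|t_j|\le1}\sum_i\Big|\sum_ja_{ij}t_j\Big|.
$$

**Lemma 3.** *Let $1<p<\infty$ and $\theta=\min(1/p,1-1/p)$. There is $C_p$ such that, for every matrix $a$, every $m$, and all $v_j\in\mathbb R^m$ with $|v_j|_p\le1$,*
$$
\sum_i\Big|\sum_ja_{ij}v_j\Big|_p\le C_p\,|a|_\square^{\theta}\,|a|_1^{1-\theta}.
$$

*Proof.* Let $p'=p/(p-1)$. The maximum of the left side over $(v_j)$ is the maximum of $\sum_{i,j}a_{ij}\langle u_i,v_j\rangle$ over $|u_i|_{p'}\le1$ and $|v_j|_p\le1$. Thus the claim is unchanged when $(a,p)$ is replaced by $(a^{\mathsf T},p')$. We may therefore assume $p\le2$, and also $a\ne0$.

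Let $\Gamma\in\mathbb R^m$ have independent coordinates distributed as the $p$-stable variable $\gamma$. By characteristic functions, $\langle\Gamma,v\rangle$ has the law of $|v|_p\,\gamma$ for every $v$. Put $T_j=\langle\Gamma,v_j\rangle$. For $K>0$, split $T_j=T_j\mathbf 1_{|T_j|\le K}+T_j\mathbf 1_{|T_j|>K}$. Since $|T_j|$ is stochastically dominated by $|\gamma|$,
$$
\mathbf E|\gamma|\,\sum_i\Big|\sum_ja_{ij}v_j\Big|_p
=\mathbf E\sum_i\Big|\sum_ja_{ij}T_j\Big|
\le K|a|_\square+C_p'K^{1-p}|a|_1 .
$$
Take $K=(|a|_1/|a|_\square)^{1/p}$. ∎

*Proof of Proposition 2.* By scaling, assume $\max_y\|F_y\|_p\le1$. Put $D_y=A_y-\bar A_y$, so that
$$
\sum_yD_y=S-\bar S,\qquad \sum_y|D_y|\le S+\bar S .
$$

**Step 1: deterministic coefficients.** Given $t_y\in[0,1]$, let $U=\sum_yt_yD_y$ and $U'=\sum_y(1-t_y)D_y$. Fix the variables on which the bar conditions. Then $U$ and $U'$ are centered, nondecreasing functions of the remaining variables. Harris's inequality gives $\mathbb E[U'\operatorname{sgn}U]\ge0$, and therefore
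$$
\mathbb E|U|\le\mathbb E[(U+U')\operatorname{sgn}U]\le\|S-\bar S\|_1 .
$$
Splitting signed coefficients into positive and negative parts, we obtain
$$
\max_{|t_y|\le1}\mathbb E\Big|\sum_yt_yD_y\Big|\le2\|S-\bar S\|_1. \tag{4}
$$

**Step 2: random coefficients.** For a deterministic vector $c$, let $\nu(c)=\|\sum_yc_yF_y\|_p$. By independence, the left side of (3) equals $\|\nu(D)\|_p$. We claim that
$$
\mathbb E\,\nu(D)\le C_p\Big(\max_{|t_y|\le1}\mathbb E\Big|\sum_yt_yD_y\Big|\Big)^{\theta}\Big(\sum_y\mathbb E|D_y|\Big)^{1-\theta}. \tag{5}
$$
This is Lemma 3 in probabilistic notation, and it holds for any integrable vector $D$ and any $F$ with $\max_y\|F_y\|_p\le1$.

Indeed, suppose that $D$ takes finitely many values $c^i$ with probabilities $\mu_i$, and $F$ takes finitely many values $f^k$ with probabilities $\mu'_k$. Then (5) is exactly the lemma with
$$
a_{iy}=\mu_ic^i_y,\qquad v_y=\big((\mu'_k)^{1/p}f^k_y\big)_k .
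$$
In general, replace $D$ and $F$ by their conditional expectations on finite $\sigma$-fields increasing to $\sigma(D)$ and $\sigma(F)$, respectively. By Jensen's inequality, this increases neither the right side of (5) nor the norms $\|F_y\|_p$. The approximations converge to $D$ in $L^1$ and to $F$ in $L^p$, so the left side converges. This proves (5).

**Step 3: Hölder's inequality.** By (4) and (5),
$$
\|\nu(D)\|_1\le2C_p\|S-\bar S\|_1^\theta\,\|S\|_r^{1-\theta}.
$$
Also $\nu(D)\le\sum_y|D_y|\le S+\bar S$, so $\|\nu(D)\|_r\le2\|S\|_r$. Define $\alpha\in(0,1)$ by $1/p=\alpha+(1-\alpha)/r$. Then $\|\nu(D)\|_p\le\|\nu(D)\|_1^\alpha\|\nu(D)\|_r^{1-\alpha}$, which gives (3) with $\kappa=\alpha\theta$. ∎

## 3. Proof of Theorem 1

Since $L^p$ norms increase with $p$, we may assume $p>1$. Fix $r\in(p,p^*(\beta))$. The martingale $(W_j)$ is bounded in $L^r$, so $\|W_\infty-W_\ell\|_1\to0$. Hence (1) follows from (2) by letting $n\to\infty$ and then $\ell\to\infty$. We prove (2). Constants $C$ do not depend on $n,x,\ell,a,b$.

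We use two standard bounds for the simple random walk, whose proof is recalled in the appendix:
$$
q_n(x)\le Cn^{-d/2},\qquad
|q_{n-j}(x-w)-q_n(x)|\le Cj\,n^{-(d+1)/2}\quad\text{if } j\le\tfrac34n\text{ and }q_j(w)>0. \tag{6}
$$

**Notation.** Fix $\ell\ge1$, $n\ge4\ell$ and $x$, and write $V_j=\overleftarrow W_j(n,x)$. The sequence $(V_j)$ has the law of $(\xi W_j)$, where $\xi$ is an independent weight. So $W_j$ and $V_j$ are bounded in $L^r$, and for $j\ge\ell$,
$$
\|V_j-V_\ell\|_1=\|W_j-W_\ell\|_1\le\|W_\infty-W_\ell\|_1 .
$$
Consequently, whenever $(S,\bar S)$ is $(W_j,W_\ell)$ or $(V_j,V_\ell)$ with $j\ge\ell$, the factor multiplying $\max_y\|F_y\|_p$ in (3) is at most
$$
\varepsilon_\ell:=C_0\|W_\infty-W_\ell\|_1^\kappa,
$$
for a fixed constant $C_0$. Note that $\varepsilon_\ell\to0$. Put
$$
M_j=j^{d/2}\max_y\|\widehat W_j(y)\|_p<\infty\qquad(j\ge1).
$$

For $s<t$, let
$$
Z_{s,t}(y,z)=E\Big[\prod_{i=1}^{t-s}\xi_{s+i,\,y+X_i};\ y+X_{t-s}=z\Big].
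$$
This is a nondecreasing function of finitely many weights with times in $(s,t]$. It has the law of $\widehat W_{t-s}(z-y)$ and mean $q_{t-s}(z-y)$. By the Markov property, these kernels compose: $Z_{s,t}Z_{t,t'}=Z_{s,t'}$. Reversing the walk gives $\sum_yZ_{s,n}(y,x)=V_{n-s-1}$.

**Step 1: cut in half.** Let $k=\lfloor n/2\rfloor$, $A_y=Z_{0,k}(0,y)$ and $B_y=Z_{k,n}(y,x)$. All but finitely many of these vanish identically, and
$$
\widehat W_n(x)=\sum_yA_yB_y .
$$
Let $\bar A_y$ be the conditional expectation of $A_y$ given the weights at times $\le\ell$. Let $\bar B_y$ be the conditional expectation of $B_y$ given the weights at times $\ge n-\ell$. Since $k\ge\ell$ and $n-k-1\ge\ell$,
$$
\sum_yA_y=W_k,\qquad\sum_y\bar A_y=W_\ell,\qquad\sum_yB_y=V_{n-k-1},\qquad\sum_y\bar B_y=V_\ell .
$$
Now write
$$
\widehat W_n(x)-\sum_y\bar A_y\bar B_y=\sum_y(A_y-\bar A_y)B_y+\sum_y(B_y-\bar B_y)\bar A_y .
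$$
The two halves of the environment are independent, so Proposition 2 applies to each sum on the right. We have $\|\bar A_y\|_p\le\|A_y\|_p$, and both $k$ and $n-k$ lie in $[n/3,n)$. Therefore
$$
n^{d/2}\Big\|\widehat W_n(x)-\sum_y\bar A_y\bar B_y\Big\|_p\le2\cdot3^{d/2}\,\varepsilon_\ell\max_{j<n}M_j. \tag{7}
$$

**Step 2: the main term.** Composing the kernels gives
$$
\sum_y\bar A_y\bar B_y=\sum_{u,v}Z_{0,\ell}(0,u)\;q_{n-2\ell-1}(v-u)\;Z_{n-\ell-1,n}(v,x).
$$
In every nonzero term, $w=u+(x-v)$ satisfies $q_{2\ell+1}(w)>0$. Also $2\ell+1\le3n/4$. By (6), the middle factor is thus within $C\ell n^{-(d+1)/2}$ of $q_n(x)$.

The outer factors sum to $W_\ell V_\ell$, and $\|W_\ell V_\ell\|_p\le C$ by independence. Together with (7), this gives, for all $\ell\ge1$, $n\ge4\ell$ and $x$,
$$
n^{d/2}\big\|\widehat W_n(x)-W_\ell V_\ell\,q_n(x)\big\|_p\le2\cdot3^{d/2}\,\varepsilon_\ell\max_{j<n}M_j+\frac{C\ell}{\sqrt n}. \tag{8}
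$$

**Step 3: use (8) twice.** First choose $\ell_0$ with $2\cdot3^{d/2}\varepsilon_{\ell_0}\le\frac12$. By (8) with $\ell=\ell_0$ and the first bound in (6), there is a constant $C_1$ such that
$$
M_n\le C_1+\tfrac12\max_{j<n}M_j\qquad(n\ge4\ell_0).
$$
By induction, $M_n\le\max(2C_1,\max_{j<4\ell_0}M_j)$ for all $n$. Hence, for every $\ell$, the right side of (8) is at most $C(\varepsilon_\ell+\ell/\sqrt n)$.

It remains to replace $W_\ell V_\ell$ by $W_aV_b$, where $a,b\ge\ell$ and $a+b+1\le n$. The time intervals $[1,a]$ and $[n-b,n]$ are disjoint, so
$$
\|W_aV_b-W_\ell V_\ell\|_p\le\|W_a-W_\ell\|_p\|V_b\|_p+\|W_\ell\|_p\|V_b-V_\ell\|_p\le C\varepsilon_\ell .
$$
The last inequality uses (3) with a single index and $F=1$. Since $n^{d/2}q_n(x)\le C$, this proves (2). ∎

**Remark.** The proof uses only that the weights are i.i.d., nonnegative and of mean one, and that $(W_n)$ is bounded in $L^r$ for some $r>p$. The weights need not have moments of all orders.

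## Appendix: proof of (6)

On the torus $(\mathbb R/2\pi\mathbb Z)^d$, let $\phi(t)=Ee^{it\cdot X_1}=d^{-1}\sum_{k=1}^d\cos t_k$. Let $\rho(t)$ be the distance from $t$ to the set $\{0,(\pi,\dots,\pi)\}$. The function $|\phi|$ equals $1$ only at these two points, and both are nondegenerate maxima. So $|\phi|\le e^{-c\rho^2}$ for some $c>0$, and Fourier inversion gives $q_n(x)\le\int|\phi|^n\,dt\le Cn^{-d/2}$.

If $q_j(w)>0$, then $e^{it\cdot w}-\phi(t)^j$ is $2j$-Lipschitz in $t$. It vanishes at $0$, and also at $(\pi,\dots,\pi)$, where both terms equal $(-1)^j$. Hence, for $j\le3n/4$,
$$
|q_{n-j}(x-w)-q_n(x)|\le\int|\phi|^{n-j}\,\big|e^{it\cdot w}-\phi^j\big|\,dt\le2j\int\rho\,e^{-cn\rho^2/4}\,dt\le Cj\,n^{-(d+1)/2}.\qquad∎
$$
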